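\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[english]{babel}

\title[Vector bundles on quantum flag manifolds]{Vector Bundles on Quantum Flag Manifolds:\\[10pt] Chern Numbers and Algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
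\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\az}{\triangleright}
\newcommand{\za}{\triangleleft}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\begin{abstract}
We classify, up to stable isomorphism, the finitely generated projective modules over the coordinate algebra of any quantum flag manifold. We obtain: a basis of K-homology made of explicit Fredholm modules, one for each Schubert variety, which are $p$-summable for every $p>0$; an index formula in terms of Demazure operators; all the algebraic K-groups of the coordinate algebra; the equality of its $K_0$-group with that of the $C^*$-completion. As a consequence, finitely generated projective modules over the quantized coordinate ring of a simply connected semisimple group are stably free.
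\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A quantum flag manifold $G_q/L_q$ comes with two algebras: the coordinate algebra $\A$, spanned by matrix coefficients, and its $C^*$-completion $C(G_q/L_q)$. Connections and holomorphic structures are defined on `vector bundles' over the former, meaning finitely generated projective $\A$-modules, while K-groups are normally computed for the latter. As $\A$ is not stable under holomorphic functional calculus, no general principle relates the two. In this paper we solve the comparison problem for every compact simply connected semisimple group $G$, every Levi subgroup $L$ and every $0<q<1$. Vector bundles turn out to be classified, up to stable isomorphism, by their topological type, and this type is read off from explicit traces on $\A$.

At the $C^*$-algebraic level much is known. The irreducible representations are labelled by Schubert cells \cite{Soi91,SD99}, and $C(G_q/L_q)$ is KK-equivalent to $C(G/L)$ \cite{NT12}; for recent explicit KK-equivalences obtained from graph algebras see \cite{RZ26}. Less is known for $\A$. The Podle\'s spheres were studied algebraically in \cite{MNW91}. For the quantum projective plane \cite{DL10a}, and then for $\CP^n_q$ \cite{DL10b}, D'Andrea and Landi found projections with entries in $\A$, and Fredholm modules which are $1$-summable on $\A$, that generate the K-theory and the K-homology of the completion. The ranks of these groups are taken there from the $C^*$-algebra, so the argument does not address the kernel of $K_0(\A)\to K_0(C(G_q/L_q))$. We know of no computation of this kernel, even for $\CP^2_q$.

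There is a companion problem in K-homology: whether all classes are finitely summable on $\A$. Statements of this kind fail for some algebras and are delicate for others \cite{Pus11,EN18}. Outside projective spaces one has the isospectral Dirac operators of \cite{NT10}, whose summability is the classical dimension, and equivariant cycles in special cases such as the full flag manifold of $\mathrm{SU}_q(3)$ \cite{VY15} and the quadric of type $B_2$ \cite{DOW22}. The general result of \cite{Rav12} on AF algebras concerns a different dense subalgebra.

Our starting point is the method of \cite{DL10a}. Irreducible representations attached to adjacent cells agree at infinity up to exponentially small terms. With suitable multiplicities they assemble into Fredholm modules whose characters are traces, and a unimodular pairing with the monopole projections identifies generators on both sides.

In Sect.~\ref{se:chern} we carry this out for an arbitrary Schubert variety. To a word of length $n$ in the simple reflections we attach $2^n$ representations, supported on cones in $\Z^n$, and we pair off their basis vectors by an explicit involution. The commutators of this involution with $\A$ lie in every Schatten class, and the index on a homogeneous bundle is given by Demazure's formula. This yields a basis of K-homology and settles the companion problem (Theorem~\ref{thm:khom}). It is a purely quantum phenomenon: for $q=1$ a trace detects only the rank of a bundle.

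In Sect.~\ref{se:alg} we show that $K_0(\A)$ is free, of rank equal to the number of Schubert cells. The index pairing then gives our main result (Theorem~\ref{thm:main}): with $R(\,\cdot\,)$ the representation ring,
$$
R(L)\otimes_{R(G)}\Z\;\simeq\;K_0(\A)\;\simeq\;K_0\bigl(C(G_q/L_q)\bigr)\;,\qquad
K_n(\A)\simeq K_0(\A)\otimes K_n(\C)\;,
$$
where $K_n$ in the last formula is Quillen's algebraic K-theory. In particular every vector bundle becomes homogeneous after adding a trivial one, and on $G_q$ itself every vector bundle is stably trivial. For the commutative counterparts see \cite{Pan94,Lev93}; an analogue for primitive quotients of enveloping algebras is in \cite{Hod89}.

The background on quantum groups is collected in Sect.~\ref{se:qfm}, and that on homogeneous bundles in Sect.~\ref{se:hb}. An argument of Quillen, adapted to equivariant modules, is in App.~\ref{app:A}.

\medskip

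\noindent{\bf Notations.}\\
We fix $0<q<1$, and $\N$ includes $0$. Algebras are unital and over $\C$. Modules over function algebras are right modules unless otherwise stated, and $\mathrm{mod}\,A$ is the category of the finitely generated ones. An $\N$-graded algebra is connected if its degree zero part is $\C$. For a statement $\mathsf{s}$, the symbol $[\mathsf{s}]$ is $1$ if $\mathsf{s}$ is true and $0$ otherwise. Coproducts are written $\Delta(h)=h_{(1)}\otimes h_{(2)}$. The additivity, resolution, d\'evissage and localization theorems are those of \cite[\S\S 3--5]{Qui73}.

\section{Quantum flag manifolds and their symmetries}\label{se:qfm}

\subsection{The symmetry algebras}~\\
Let $G$ be a compact, connected, simply connected semisimple Lie group, with maximal torus $T$, weight lattice $\Lambda$, Weyl group $W$, simple roots $\alpha_1,\ldots,\alpha_r$ and fundamental weights $\omega_1,\ldots,\omega_r$. Short roots in each simple factor have square length $2$, and $q_i:=q^{(\alpha_i,\alpha_i)/2}\leq q$. We denote by $\U$ the Drinfeld--Jimbo Hopf $*$-algebra in the conventions of \cite{NT13}. It has generators $K_i^{\pm1},E_i,F_i$, with $K_i^*=K_i$, $E_i^*=F_iK_i$ and
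$$
\Delta(K_i)=K_i\otimes K_i\,,\quad
\Delta(E_i)=E_i\otimes 1+K_i\otimes E_i\,,\quad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i\,.
$$
All representations are of type $1$, so $K_i$ acts as $q^{(\lambda,\alpha_i)}$ on vectors of weight $\lambda$. For $\lambda$ dominant, $V_\lambda$ is the irreducible representation with highest weight vector $v_\lambda$. Over the subalgebra $\U^+$ generated by the $E_i$'s, the dual of $V_\lambda$ is generated by its lowest weight vector $f$, with defining relations \cite{Jan96}
\begin{equation}\label{eq:pres}
E_i^{\inner{\lambda,\alpha_i^\vee}+1}f=0\;,\qquad i=1,\ldots,r\;.
\end{equation}

We fix a proper subset $\Theta\subset\{1,\ldots,r\}$, possibly empty. It determines a Levi subgroup $L\supset T$ with Weyl group $W_L$, and $W^L$ is the set of shortest representatives of the cosets in $W/W_L$. We need four Hopf subalgebras of $\U$. The torus $\U_T$ is generated by the $K_i^{\pm1}$'s; the Borel algebra is $\U_B:=\U_T\,\U^+$; the Levi algebra $\U_L$ is generated by $\U_T$ and $\{E_i,F_i\}_{i\in\Theta}$; the parabolic algebra is $\U_P:=\U_L\,\U_B$.

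\subsection{The quantum group and its subgroups}\label{se:qg}~\\
The Hopf $*$-algebra $\OO$ of the quantum group $G_q$ is spanned by the functionals $c_{f,v}(h):=f(hv)$ on $\U$, with $v$ in a finite-dimensional representation $V$ and $f\in V^*$. The product is $c_{f,v}\,c_{f',v'}=c_{f\otimes f',v\otimes v'}$, and the canonical actions are
$$
h\az c_{f,v}=c_{f,hv}\;,\qquad c_{f,v}\za h=c_{fh,v}\;.
$$
We say that $c_{f,v}$ has \emph{bidegree} $(\mu,\nu)$ if $f$ is supported on the weight space $\mu$ and $v$ has weight $\nu$. This is a grading $\OO=\bigoplus\OO_{\mu,\nu}$ of $*$-algebras, and $\Delta(\OO_{\mu,\nu})\subset\sum_\kappa\OO_{\mu,\kappa}\otimes\OO_{\kappa,\nu}$.

For $Q=T,B,L,P$, restriction of functionals to $\U_Q$ gives a bigraded quotient Hopf algebra $\OO_Q$ with bijective antipode. By a \emph{$Q$-module} we mean a right $\OO_Q$-comodule, regarded as a left $\U_Q$-module. The $L$-modules are semisimple and have the same characters as for $q=1$; each finite-dimensional one is a summand of a finite-dimensional representation of $\U$. We rely on two ring-theoretic facts.
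\begin{itemize}
\item[(a)] The algebra $\OO$ is Noetherian \cite{Jos95,BG02} and has finite global dimension \cite{GZ07}. Applying this to $G\times G$, and using the antipode, $\OO^{\op}\otimes\OO$ is Noetherian too.
\item[(b)] Up to reversing product or coproduct, $\OO_B$ is the quantized enveloping algebra of the opposite Borel subalgebra, with Cartan part $\C[\Lambda]$ (see \cite[Sect.~9.2]{Jos95}, \cite{HLT97}). Thus it is pointed, its group-like elements being the characters $e^\mu$, of bidegree $(\mu,\mu)$. Being an iterated Ore extension of $\C[\Lambda]$, it has finite global dimension.
\end{itemize}
We shall also use the elementary remark that a subalgebra of a Noetherian algebra is Noetherian if it is the image of a bimodule projection.

\subsection{The quantum flag manifolds}\label{se:flag}~\\
The coordinate algebra of $G_q/L_q$ is
$$
\A:=\big\{a\in\OO\;\big|\;h\az a=\epsilon(h)a\,,\;\forall\;h\in\U_L\big\}\;,
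$$
and $C(G_q/L_q)$ is its closure in the enveloping $C^*$-algebra of $\OO$. This closure has a composition series with $|W^L|$ subquotients, each isomorphic to $\C$ or to the compact operators \cite{SD99,NT12}. By the six-term sequences, its groups $K_0$ and $K^0$ are free of rank $|W^L|$, and the odd groups vanish.

On the classical side, $R(G)=\Z[\Lambda]^W$ and $R(L)=\Z[\Lambda]^{W_L}$. Let $\dim:\Z[\Lambda]\to\Z$ be the map $e^\lambda\mapsto 1$. The Demazure operators on $\Z[\Lambda]$ are
\begin{equation}\label{eq:dem}
\partial_i\,e^\lambda:=\frac{e^{s_i\lambda}-e^{\lambda+\alpha_i}}{1-e^{\alpha_i}}
=\sum_{y\in\Z}\Big(\big[y+\inner{\lambda,\alpha_i^\vee}\geq0\big]-\big[y\geq1\big]\Big)\,e^{\lambda+y\alpha_i}\;,
\end{equation}
and $\partial_w:=\partial_{i_1}\cdots\partial_{i_n}$ for a reduced expression $w=s_{i_1}\cdots s_{i_n}$. It is a classical result that
\begin{equation}\label{eq:class}
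R(L)\otimes_{R(G)}\Z\to\Z^{W^L}\;,\qquad \chi\otimes1\mapsto\big(\dim\partial_w\chi\big)_{w\in W^L}\;,
\end{equation}
is an isomorphism. Indeed, the left hand side is the K-group of the flag variety \cite{Ste75,KK90}; the integers on the right are the Euler characteristics along the Schubert varieties \cite{Dem74,KK90}; and the structure sheaves of these varieties form a basis of the K-group, on which the Euler pairing is unimodular \cite{Bri05}.

\section{Homogeneous vector bundles}\label{se:hb}

\subsection{Equivariant modules}~\\
Let $\OO'$ be an algebra in the category of $Q$-modules, for instance $\OO$ with the action $\az$. A \emph{$Q$-equivariant} $\OO'$-module is a $Q$-module $M$ with a right action of $\OO'$ such that $h(ma)=(h_{(1)}m)(h_{(2)}\az a)$. We denote by $\CC_Q$ the abelian category of $Q$-equivariant $\OO$-modules which are finitely generated over $\OO$.

Comodules are locally finite. Hence an equivariant module is finitely generated exactly when it is not a directed union of proper subobjects, and the equivalences of categories below preserve finite generation.

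\begin{lemma}\label{lemma:aff}
Let $\OO\to\OO'$ be a $Q$-equivariant homomorphism of algebras. If the functor of invariants $M\mapsto M^Q$ is exact on equivariant $\OO'$-modules, it is an equivalence between these and the modules over $(\OO')^Q$.
\end{lemma}

\begin{proof}
By Schneider's theorem \cite[Thm.~I]{Sch90}, the conclusion holds if $\OO'$ is an injective comodule and the map $\OO'\otimes\OO'\to\OO'\otimes\OO_Q$, $a\otimes b\mapsto ab_{(0)}\otimes b_{(1)}$, is onto. This map is left $\OO'$-linear, and for $a\in\OO$ it sends the image of $S(a_{(1)})\otimes a_{(2)}$ to the image of $1\otimes a$; so it is onto. Injectivity can be tested on finite-dimensional comodules. By duality it amounts to exactness of $Y\mapsto(Y\otimes\OO')^Q$, which holds since $Y\otimes\OO'$ is an equivariant $\OO'$-module.
\end{proof}

By semisimplicity the lemma applies to $Q=L$ and $\OO'=\OO$, giving $\CC_L\simeq\mathrm{mod}\,\A$.

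\subsection{The projections}\label{se:proj}~\\
The homogeneous bundle associated with a finite-dimensional $L$-module $Y$ is the $\A$-module
$$
\MM(Y):=(Y\otimes\OO)^L\;.
$$
As for the monopole bundles of \cite{DL10a}, a projection for it is obtained from matrix coefficients. Embed $Y$ in a unitary representation $V$ of $\U$, of dimension $N$, and extend an orthonormal weight basis of $Y$ to one, $\{v_j\}$, of $V$. Let $u=(u_{jk})$ be the unitary matrix of coefficients of $V$, and $\Psi_Y$ the submatrix made of the columns labelled by the basis of $Y$. Then $\Psi_Y^\dag\Psi_Y=1$, so that $p_Y:=\Psi_Y\Psi_Y^\dag$ is a projection.

\begin{prop}\label{prop:hom}
The entries of $p_Y$ are in $\A$, and $\MM(Y)\simeq p_Y\A^N$. The assignment $Y\mapsto\MM(Y)$ induces a homomorphism $R(L)\otimes_{R(G)}\Z\to K_0(\A)$.
\end{prop}

\begin{proof}
The columns $\sum_kv_k\otimes S(u_{kj})$ of $u^\dag$ are a basis of the $\OO$-module $V\otimes\OO$. As functions $\U\to V$ they are $h\mapsto S(h)v_j$, so they are $\U$-invariant. Thus multiplication by $u$ is an isomorphism of equivariant modules $V\otimes\OO\to\OO^N$, with the componentwise action on the right hand side. It carries the orthogonal projection onto $Y\otimes\OO$ to $p_Y$. Hence $p_Y$ is $L$-equivariant, that is, it has entries in $\A$, and taking invariants gives $\MM(Y)\simeq p_Y\A^N$. The same isomorphism gives $\MM(Y'\otimes V)\simeq\MM(Y')^{\dim V}$ for all $Y'$ and $V$, whence the last claim.
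\end{proof}

\begin{cor}\label{cor:reg}
The algebra $\A$ is Noetherian, of finite global dimension, and $K_n(\A)\simeq K_n(\CC_L)$ for all $n\geq0$.
\end{cor}

\begin{proof}
The projection $\OO\to\A$ onto the invariants is an $\A$-bimodule map, so $\A$ is Noetherian and any $\A$-module $M$ is a summand of $M\otimes_\A\OO$. The isotypic decomposition exhibits $\OO$ as a direct sum of modules $\MM(Y)$, so $\OO$ is projective over $\A$. A projective resolution of $M\otimes_\A\OO$ over $\OO$ is then one over $\A$, and the global dimension of $\A$ is at most that of $\OO$. The resolution theorem gives $K_n(\A)\simeq K_n(\mathrm{mod}\,\A)$.
\end{proof}

\section{Chern numbers along Schubert varieties}\label{se:chern}

\subsection{The representations attached to a word}~\\
For each $i$, restriction to the subalgebra generated by $K_i^{\pm1},E_i,F_i$ maps $\OO$ to the coordinate algebra of $\mathrm{SU}_{q_i}(2)$. The latter is generated by the entries $\mathsf{a},\mathsf{c}$ of the first column of its defining matrix, of bidegrees $(1,1)$ and $(-1,1)$. We get $*$-representations $\rho_i$ of $\OO$ on $\ell^2(\N)$, and $\sigma_i$ on $\ell^2(\Z)$, from
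\begin{align*}
\rho_i(\mathsf{a})\ket{x}&=\sqrt{1-q_i^{2x}}\,\ket{x-1}\;, & \rho_i(\mathsf{c})\ket{x}&=q_i^x\ket{x}\;,\\
\sigma_i(\mathsf{a})\ket{x}&=\ket{x-1}\;, & \sigma_i(\mathsf{c})\ket{x}&=0\;.
\end{align*}
Here and below, a ket whose label is out of range is zero.

\begin{lemma}\label{lemma:one}
Let $a\in\OO_{\mu,\nu}$. Then $\rho_i(a)$ and $\sigma_i(a)$ vanish unless $\mu-\nu=d\alpha_i$ with $d\in\Z$. In that case, with $x':=x-d-\inner{\nu,\alpha_i^\vee}$,
$$
\rho_i(a)\ket{x}=b(x)\ket{x'}\;,\qquad \sigma_i(a)\ket{x}=b(\infty)\ket{x'}\;,
$$
where $b(x)=b(\infty)+O(q^x)$, and $b(\infty)=0$ if $d\neq0$.
\end{lemma}

\begin{proof}
The first claim follows by comparing weights. The restriction of $a$ has bidegree $(\inner{\mu,\alpha_i^\vee},\inner{\nu,\alpha_i^\vee})$. It is therefore a combination of monomials $\mathsf{a}^j\mathsf{c}^l(\mathsf{c}^*)^m$ with $j=d+\inner{\nu,\alpha_i^\vee}$ and $m-l=d$, where $\mathsf{a}^j$ stands for $(\mathsf{a}^*)^{-j}$ if $j<0$. Such a monomial lowers $x$ by $j$. If $l+m>0$, its coefficient is $O(q^x)$ in $\rho_i$ and $0$ in $\sigma_i$. If $l=m=0$, which forces $d=0$, the two coefficients are $1+O(q^{2x})$ and $1$.
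\end{proof}

Fix a word $\bi=(i_1,\ldots,i_n)$, with $n\geq1$, and write $\beta_k:=\alpha_{i_k}$. For $J\subset\{1,\ldots,n\}$ let $\tau_k:=\sigma_{i_k}$ if $k\in J$, and $\tau_k:=\rho_{i_k}$ otherwise. A $*$-representation of $\OO$ is defined by
$$
\pi_J(a):=\tau_1(a_{(1)})\otimes\ldots\otimes\tau_n(a_{(n)})\otimes\mathsf{t}_\nu\;,\qquad a\in\OO_{\mu,\nu}\;,
$$
where $\mathsf{t}_\nu\ket{\lambda}:=\ket{\lambda-\nu}$ on $\ell^2(\Lambda)$. For $J=\emptyset$ this is a direct integral of Soibelman's tensor product representations \cite{Soi91}. The basis vectors have labels $(x_1,\ldots,x_n,\lambda)$, with $x_k\geq0$ for $k\notin J$. We trade $x$ for a new label $y\in\Z^n$ by the triangular substitution
\begin{equation}\label{eq:xy}
x_k=y_k+\inner{\lambda_k,\beta_k^\vee}\;,\qquad
\lambda_k:=\lambda+\sum\nolimits_{j>k}y_j\beta_j\;,
\end{equation}
and write the basis vectors as $\ket{J,y,\lambda}$. From now on $x$ denotes the function \eqref{eq:xy} of $y$ and $\lambda$.

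\begin{lemma}\label{lemma:shift}
For $a\in\OO_{\mu,\nu}$, the operator $\bigoplus_J\pi_J(a)$ is a finite sum of weighted shifts
\begin{equation}\label{eq:shift}
\ket{J,y,\lambda}\mapsto b_J(x)\,\ket{J,y-d,\lambda-\nu}\;,\qquad
b_J(x)=\prod_{k\notin J}b_k(x_k)\prod_{k\in J}b_k(\infty)\;.
\end{equation}
In each of them $d\in\Z^n$ and the functions $b_k$ do not depend on $J$; moreover $b_k(x)=b_k(\infty)+O(q^x)$, and $b_k(\infty)=0$ if $d_k\neq0$.
\end{lemma}

\begin{proof}
The iterated coproduct of $a$ is a finite sum of tensors $a_1\otimes\ldots\otimes a_n$ with $a_k\in\OO_{\mu_{k-1},\mu_k}$ and $\mu_n=\nu$. By Lemma~\ref{lemma:one} only those with $\mu_{k-1}-\mu_k=d_k\beta_k$ contribute, and they lower $x_k$ by $d_k+\inner{\mu_k,\beta_k^\vee}$. On the other hand, replacing $(y,\lambda)$ by $(y-d,\lambda-\nu)$ lowers $\lambda_k$ by $\nu+\sum_{j>k}d_j\beta_j=\mu_k$, and by \eqref{eq:xy} it lowers $x_k$ by the same amount as before.
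\end{proof}

In particular $\pi_J$ does not change $y_k$ for $k\in J$, so it restricts to the span of the vectors $\ket{J,y,\lambda}$ with $y$ in the cone
$$
\Sigma_J(\lambda):=\big\{y\in\Z^n\;\big|\;x_k\geq0\;\;\forall\;k\notin J\,,\;\;y_k\geq1\;\;\forall\;k\in J\big\}\;.
$$
We discard the other basis vectors and set
$$
\HH_\lambda:=\bigoplus\nolimits_J\ell^2\big(\Sigma_J(\lambda)\big)\;,\qquad
\gamma\ket{J,y,\lambda}:=(-1)^{|J|}\ket{J,y,\lambda}\;.
$$
The sum $\pi$ of the $\pi_J$'s is a $*$-representation of $\OO$ on $\bigoplus_\lambda\HH_\lambda$. It commutes with the grading $\gamma$, and $\pi(\A)$ preserves each $\HH_\lambda$.

\subsection{The Fredholm modules}~\\
By Lemma~\ref{lemma:shift}, adding $k$ to $J$ or removing it changes the representation very little where $x_k$ is large. We need a rule that selects such an index $k$ at each point, and that is almost preserved by the algebra. Put
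$$
\|y\|:=\max\nolimits_k\,7^k|y_k|\;,\qquad r(\lambda):=4\cdot7^n\max\nolimits_i|\inner{\lambda,\alpha_i^\vee}|\;,
$$
and let $k(y)$ be the smallest index at which the first maximum is attained. We call $k$ \emph{leading} for $y$ if $7^k|y_k|\geq\frac78\|y\|$.

\begin{lemma}\label{lemma:cone}
Let $y\in\Sigma_J(\lambda)$ for some $J$, with $\|y\|>r(\lambda)$. If $k$ is leading for $y$, then $y_k\geq1$ and $x_k\geq\|y\|/(8\cdot7^n)$.
\end{lemma}

\begin{proof}
Cartan integers have absolute value at most $3$, so \eqref{eq:xy} gives
$$
7^k|x_k-y_k|\leq\tfrac14r(\lambda)+3\|y\|\sum\nolimits_{j>k}7^{k-j}<\tfrac34\|y\|\;.
$$
For $k$ leading, $x_k$ and $y_k$ are then nonzero and of the same sign, and $7^k|x_k|\geq\frac18\|y\|$. The sign is positive, since either $x_k\geq0$ or $y_k\geq1$.
\end{proof}

Write $J\triangle k$ for the symmetric difference of $J$ and $\{k\}$. By the lemma, a point $y$ with $\|y\|>r(\lambda)$ lies in $\Sigma_J(\lambda)$ if and only if it lies in $\Sigma_{J\triangle k(y)}(\lambda)$. We can then define
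\begin{equation}\label{eq:F}
F\ket{J,y,\lambda}:=\begin{cases}
\ket{J\triangle k(y),\,y,\,\lambda} &\mathrm{if}\;\|y\|>r(\lambda)\;,\\
0 &\mathrm{if}\;\|y\|\leq r(\lambda)\;.
\end{cases}
\end{equation}
This operator is odd and selfadjoint, and $1-F^2$ has finite rank on each $\HH_\lambda$. More generally, for a function $g:\N\to[0,\infty)$ with $g(t)=O(e^{\sqrt t})$ we put $D_g:=g(\|y\|)F$. The choice $g=1$ gives back $F$.

\begin{prop}\label{prop:sum}
For all $a\in\OO$ and $\lambda\in\Lambda$, the restriction of $[D_g,\pi(a)]$ to $\HH_\lambda$ belongs to the Schatten class $\mathcal{L}^p$ for every $p>0$.
\end{prop}

\begin{proof}
It is enough to treat one weighted shift $X$ as in \eqref{eq:shift}. Let $y\in\Sigma_J(\lambda)$. Leaving out finitely many $y$'s, we can assume that
$$
\|y\|>r(\lambda)\;,\qquad\|y-d\|>r(\lambda-\nu)\;,\qquad\|y\|\geq16\|d\|\;.
$$
With $k:=k(y)$ and $k':=k(y-d)$ we have
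\begin{align*}
D_gX\ket{J,y,\lambda}&=g(\|y-d\|)\,b_J(x)\,\ket{J\triangle k',y-d,\lambda-\nu}\;,\\
XD_g\ket{J,y,\lambda}&=g(\|y\|)\,b_{J\triangle k}(x)\,\ket{J\triangle k,y-d,\lambda-\nu}\;.
\end{align*}
Since $7^{k'}|y_{k'}|\geq\|y-d\|-\|d\|\geq\frac78\|y\|$, both $k$ and $k'$ are leading for $y$. By Lemma~\ref{lemma:cone}, $q^{x_k}$ and $q^{x_{k'}}$ are at most $\eta:=q^{\|y\|/(8\cdot7^n)}$.

Suppose that $d_k\neq0$ or $d_{k'}\neq0$. The corresponding factor in $b_J(x)$, and that in $b_{J\triangle k}(x)$, is either zero or $O(\eta)$. The other factors are bounded, so both coefficients are $O(\eta)$.

Suppose instead that $d_k=d_{k'}=0$. Then
$$
\|y\|=7^k|y_k-d_k|\leq\|y-d\|=7^{k'}|y_{k'}|\leq\|y\|\;.
$$
So the two norms are equal and both indices realize both maxima, which forces $k=k'$. The two vectors above then differ only in their coefficients, and $b_J(x)-b_{J\triangle k}(x)$ is a bounded multiple of $b_k(x_k)-b_k(\infty)=O(\eta)$.

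In either case the norm of $[D_g,X]\ket{J,y,\lambda}$ is $O(q^{2\varepsilon\|y\|})$, with $2\varepsilon:=1/(9\cdot7^n)$. Hence on $\HH_\lambda$ the commutator is the product of a Hilbert--Schmidt operator and of the diagonal operator $q^{\varepsilon\|y\|}$, and the latter is in every $\mathcal{L}^p$.
\end{proof}

On $\HH_0$ the kernel of $F$ is spanned by the even vector $\ket{\emptyset,0,0}$. We add one odd vector, on which the algebra acts as zero, and let $F$ exchange the two. The outcome is an even Fredholm module $\FF_\bi$ over $C(G_q/L_q)$, with $F^2=1$, which is $p$-summable on $\A$ for all $p>0$. For the empty word we take $\HH_0=\C$, with the counit as representation, and add an odd vector in the same way.

The character of a $1$-summable even Fredholm module is a trace, and its value on an idempotent is the index pairing \cite{Con94}. Since $F$ preserves $y$, in our case this trace is
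\begin{equation}\label{eq:trace}
\ch_\bi(a):=\tfrac12\tr\big(\gamma F[F,\pi(a)]\big)
=\sum_{y\in\Z^n}\Big(\sum_J(-1)^{|J|}\inner{J,y,0\,|\,\pi(a)\,|\,J,y,0}\Big)\;,\qquad a\in\A\;.
\end{equation}

\begin{rem}
Let $n\geq1$. The number of basis vectors of $\HH_0$ with $\|y\|\leq t$ grows like $t^n$. For any $\delta>0$, the choice $g(t)=t^{n/\delta}$ thus gives a spectral triple $(\A,\HH_0,D_g)$ of metric dimension $\delta$ in the class of $\FF_\bi$. The choice $g(t)=e^{\sqrt t}$ gives a $0^+$-summable one.
\end{rem}

\subsection{Chern numbers of homogeneous bundles}~\\
We now pair $\FF_\bi$ with the projection $p_Y$ of Sect.~\ref{se:proj}. The column of $\Psi_Y$ labelled by a vector of weight $\lambda$ has entries of bidegree $(\,\cdot\,,\lambda)$, so it maps $\HH_\lambda$ to $\HH_0\otimes\C^N$. Hence $\pi(\Psi_Y)$ is an even unitary from $\bigoplus_\lambda\HH_\lambda$ onto $\pi(p_Y)(\HH_0\otimes\C^N)$, the sum being over the weights of $Y$ with multiplicities. By Prop.~\ref{prop:sum}, $\pi(\Psi_Y)^*F\pi(\Psi_Y)-F$ is compact on this sum. The pairing is therefore the sum of the graded dimensions of the kernels of $F$ on these spaces $\HH_\lambda$.

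Let us count a basis vector with the weight $e^{\lambda_0}$, where $\lambda_0=\lambda+\sum_jy_j\beta_j$. By \eqref{eq:F} the kernel of $F$ on $\HH_\lambda$ gives
\begin{equation}\label{eq:cube}
\sum_{\|y\|\leq r(\lambda)}\sum_J(-1)^{|J|}\big[y\in\Sigma_J(\lambda)\big]\,e^{\lambda_0}
=\sum_{y\in\Z^n}e^{\lambda_0}\prod_{k=1}^n\Big([x_k\geq0]-[y_k\geq1]\Big)\;.
\end{equation}
We could drop the bound on $\|y\|$ because beyond it the terms $J$ and $J\triangle k(y)$ cancel. The $k$-th factor on the right depends only on $y_k$ and $\lambda_k$, and $\lambda_{k-1}=\lambda_k+y_k\beta_k$. By \eqref{eq:dem}, the sum over $y_1$ replaces $e^{\lambda_0}$ and the first factor by $\partial_{i_1}e^{\lambda_1}$. The sum over $y_2$ then produces $\partial_{i_1}\partial_{i_2}e^{\lambda_2}$, and so on until we reach $\partial_{i_1}\cdots\partial_{i_n}e^{\lambda}$. Applying $\dim$, we have proved the following index formula, which is obvious for the empty word.

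\begin{prop}\label{prop:index}
For any word $\bi$ and any finite-dimensional $L$-module $Y$, with character $\chi_Y$,
$$
\ch_\bi([p_Y])=\dim\big(\partial_{i_1}\cdots\partial_{i_n}\chi_Y\big)\;.
$$
\end{prop}

The signed set of lattice points in \eqref{eq:cube} is the twisted cube of Grossberg and Karshon, and its relation with Demazure's formula is due to them \cite{GK94}.

For each $w\in W^L$ we choose a reduced word $\bi$, and write $\FF_w$ and $\ch_w$ for $\FF_\bi$ and $\ch_\bi$.

\begin{thm}\label{thm:khom}
The classes of the Fredholm modules $\FF_w$, $w\in W^L$, do not depend on the chosen words and form a basis of $K^0(C(G_q/L_q))$. In particular, every K-homology class of $G_q/L_q$ has a representative which is $p$-summable on $\A$ for all $p>0$.
\end{thm}

\begin{proof}
Consider the maps
\begin{equation}\label{eq:chain}
R(L)\otimes_{R(G)}\Z\to K_0(\A)\to K_0\big(C(G_q/L_q)\big)\to\Z^{W^L}\;,
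\end{equation}
the last one being the pairing with the $\FF_w$'s. By Prop.~\ref{prop:index} their composition is the isomorphism \eqref{eq:class}. The last map is then a surjection of free abelian groups of the same rank, hence a bijection. So homogeneous bundles generate $K_0(C(G_q/L_q))$, and the $\FF_w$'s define a basis of its dual which is independent of the words. The map from $K^0(C(G_q/L_q))$ to this dual is thus onto, and it is bijective by comparing ranks once more.
\end{proof}

\subsection{The example of $\mathrm{SU}_q(3)$}~\\
For $L=T$ and the line bundle of weight $a\omega_1+b\omega_2$, with $a,b\in\Z$, the six Chern numbers are
\begin{gather*}
\ch_{1}=1\;,\qquad\ch_{s_1}=a+1\;,\qquad\ch_{s_2}=b+1\;,\\
\ch_{s_2s_1}=\tfrac12(a+1)(a+2b+2)\;,\qquad\ch_{s_1s_2}=\tfrac12(b+1)(2a+b+2)\;,\\
\ch_{s_1s_2s_1}=\tfrac12(a+1)(b+1)(a+b+2)\;.
\end{gather*}
For the projective plane $b=0$ and $W^L=\{1,s_1,s_2s_1\}$. The combinations $\ch_1$, $\ch_{s_1}-\ch_1$ and $\ch_{s_2s_1}-\ch_{s_1}$ give $1$, $a$ and $\frac12a(a+1)$, the three integers found in \cite{DL10a}.

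\section{Algebraic K-theory}\label{se:alg}

To complete the analysis of \eqref{eq:chain} we need the size of $K_0(\A)$. For $q=1$, $\A$ is the coordinate ring of the affine variety $G_\C/L_\C$. This is a bundle of affine spaces over the projective variety $G_\C/P$, which is in turn a union of cells. We prove a substitute for each of these two facts. The role of coherent sheaves on $G_\C/P$ is played by the category $\CC_P$, following Backelin and Kremnizer \cite{BK06} (see also \cite{LR99}).

\subsection{Quantum affine spaces}~\\
Both the fibre and the cells will be algebras of the following kind.

\begin{lemma}\label{lemma:coid}
Let $C\subset\OO_B$ be a left or right coideal subalgebra. Suppose that it is spanned by elements of bidegree $(0,\,\cdot\,)$, or by elements of bidegree $(\,\cdot\,,0)$. Then $C$ is connected graded and has finite global dimension.
\end{lemma}

\begin{proof}
The component of $\OO_B$ of bidegree $(\mu,\nu)$ vanishes unless $\mu-\nu$ is a sum of simple roots, and it is $\C e^\mu$ if $\mu=\nu$. The height of $\mu-\nu$ thus makes $C$ a connected graded algebra, with the counit as augmentation, and $C$ meets the coradical $\C[\Lambda]$ in $\C1$. By a theorem of Masuoka \cite{Mas91}, a pointed Hopf algebra is free, on either side, over any one-sided coideal subalgebra whose intersection with the coradical is stable under the antipode. So a projective resolution of finite length of the trivial $\OO_B$-module is also one over $C$. Finally, the global dimension of a connected graded algebra is the projective dimension of its trivial module.
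\end{proof}

Let $Z$ be a connected graded algebra in the category of $Q$-modules. We assume that $Z$ has finite global dimension and that $Z^{\op}\otimes\OO$ is Noetherian. Let $\DD(Z)$ be the abelian category of finitely generated $\Z$-graded $Z$-$\OO$-bimodules, with $\OO$ in degree zero, which carry a degree preserving $Q$-module structure such that
\begin{equation}\label{eq:bim}
h(zma)=(h_{(1)}z)(h_{(2)}m)(h_{(3)}\az a)\;.
\end{equation}
For $X\in\CC_Q$, let $X[m]$ be a copy of $X$ placed in degree $m$. The next lemma is proved in App.~\ref{app:A}.

\begin{lemma}\label{lemma:quillen}
There is an isomorphism $K_n(\CC_Q)\otimes\Z[s,s^{-1}]\to K_n(\DD(Z))$ which on the coefficient of $s^m$ is induced by the functor $X\mapsto Z\otimes X[m]$.
\end{lemma}

\subsection{From the Levi to the parabolic subgroup}~\\
The fibre is described by the right coideal subalgebra
$$
\NN:=\big\{b\in\OO_P\;\big|\;b\za h=\epsilon(h)b\,,\;\forall\;h\in\U_L\big\}\;.
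$$
Since $\U_P=\U_L\,\U_B$, restriction embeds $\NN$ in $\OO_B$, and $\NN$ has finite global dimension by Lemma~\ref{lemma:coid}. The projection $\OO_P\to\NN$ onto the invariants is an $\NN$-bimodule map, and $\OO_P^{\op}\otimes\OO$ is a quotient of $\OO^{\op}\otimes\OO$. Thus $\NN^{\op}\otimes\OO$ is Noetherian.

We grade $\NN$ by giving degree $\sum_{i\notin\Theta}m_i$ to the elements of bidegree $(0,-\sum_im_i\alpha_i)$. There are no negative degrees. An element of degree zero is determined by its restriction to $\U_L$, so it is a scalar. The action $\az$ of $\U_L$ preserves the degree, while $E_i$ lowers it for $i\notin\Theta$. Hence each $\NN_{\leq m}$ is a $P$-submodule, and the Rees algebra
$$
\widetilde{\NN}:=\bigoplus\nolimits_{m\geq0}\NN_{\leq m}\,t^m
$$
is a connected graded algebra in the category of $P$-modules, with $t$ central and invariant. As algebras, $\widetilde{\NN}\simeq\NN[t]$ and $\widetilde{\NN}/(t)\simeq\NN$, so Lemma~\ref{lemma:quillen} applies to both.

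\begin{prop}\label{prop:homotopy}
The forgetful functor $\CC_P\to\CC_L$ induces isomorphisms on all K-groups.
\end{prop}

\begin{proof}
Since $\OO_L$ is cosemisimple, Takeuchi's theorem applies \cite{Tak79,MS99}: the functor $M\mapsto M/\NN_{>0}M$ is an equivalence from $P$-modules with a compatible left action of $\NN$ to $L$-modules. Its inverse is the cotensor product $Y\mapsto Y\,\square_{\OO_L}\OO_P$. The unit is induced by the coaction, and the counit by $\id\otimes\epsilon$.

If $Y$ is an $L$-equivariant $\OO$-module, the formula
$$
b\,(y\otimes z)\,a:=y\,a_{(1)}\otimes b\,z\,(a_{(2)}|_{\U_P})\;,\qquad b\in\NN\,,\;a\in\OO\;,
$$
makes the cotensor product an $\NN$-$\OO$-bimodule satisfying \eqref{eq:bim}. Conversely, for such a bimodule $M$ the quotient $M/\NN_{>0}M$ is an $L$-equivariant $\OO$-module, and unit and counit are $\OO$-linear. So $\CC_L$ is equivalent to the category of finitely generated $P$-equivariant $\NN$-$\OO$-bimodules.

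Inverting $t$, and then setting $t=1$, identifies this category with the quotient of $\DD(\widetilde{\NN})$ by the subcategory of objects killed by a power of $t$. By d\'evissage this subcategory has the same K-groups as $\DD(\widetilde{\NN}/(t))$. With Lemma~\ref{lemma:quillen}, the localization sequence reads
$$
\cdots\to K_n(\CC_P)[s,s^{-1}]\to K_n(\CC_P)[s,s^{-1}]\to K_n(\CC_L)\to\cdots
$$
The exact sequence of functors
$$
0\to\widetilde{\NN}\otimes X[m+1]\xrightarrow{\;t\;}\widetilde{\NN}\otimes X[m]\to\big(\widetilde{\NN}/(t)\big)\otimes X[m]\to0
$$
shows, by additivity, that the first arrow is multiplication by $1-s$. This is injective for every $n$, with cokernel $K_n(\CC_P)$. The resulting isomorphism $K_n(\CC_P)\to K_n(\CC_L)$ comes from the forgetful functor, because the image of $\widetilde{\NN}\otimes X[0]$ in $\CC_L$ is $X$.
\end{proof}

\subsection{Schubert cells}~\\
Let $\varpi:=\sum_{i\notin\Theta}\omega_i$; its orbit $W\varpi$ has $|W^L|$ elements. We call a vector in a $P$-module \emph{singular of degree $m$} if it has weight $m\varpi$ and is killed by all the $E_i$'s. It is then killed by $F_i$ for $i\in\Theta$, so if nonzero it spans a one-dimensional $P$-module $\C_{m\varpi}$. Singular vectors of degree zero are the invariant ones. By the Peter--Weyl theorem, the singular vectors of degree $m\geq0$ in $\OO$ form the space
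$$
R_m:=\big\{c_{f,v_{m\varpi}}\;\big|\;f\in V_{m\varpi}^*\big\}\;,
$$
and there are none of negative degree. We realize $V_{m\varpi}$ inside $V_\varpi^{\otimes m}$, with $v_{m\varpi}=v_\varpi^{\otimes m}$. Then $R:=\bigoplus_mR_m$ is a graded subalgebra of $\OO$.

\begin{lemma}\label{lemma:lift}
Let $\theta:M\to M'$ be a morphism of $P$-equivariant $\OO$-modules, and let $\xi\in\theta(M)$ be singular of degree $m$. For $l$ large enough, every element of $\xi R_l$ is the image of a singular vector of $M$ of degree $m+l$.
\end{lemma}

\begin{proof}
Assume $\xi\neq0$. A preimage of $\xi$ generates a finite-dimensional $P$-submodule $Y\subset M$ with $\theta(Y)=\C\xi$. By semisimplicity over $L$, there is a preimage $\xi_0\in Y$ of weight $m\varpi$ with $E_i\xi_0=0$ for $i\in\Theta$. Take $l$ so large that $E_i^{l+1}\xi_0=0$ for all $i$.

With $V_{l\varpi}^\vee$ the appropriate one of the two duals, there is a bijection, natural in $Y$,
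$$
\mathrm{Hom}_{\U_B}\big(\C_{(m+l)\varpi}\otimes V_{l\varpi}^\vee\,,\,Y\big)\simeq
\mathrm{Hom}_{\U_B}\big(\C_{(m+l)\varpi}\,,\,Y\otimes V_{l\varpi}\big)\;.
$$
By \eqref{eq:pres}, the left hand side contains a map sending the lowest weight vector to $\xi_0$. It corresponds to a singular vector $\zeta\in Y\otimes V_{l\varpi}$ of degree $m+l$. By naturality $(\theta\otimes\id)\zeta\neq0$, and in view of its weight we can normalize it to be $\xi\otimes v_{l\varpi}$. For any $f$, the map $Y\otimes V_{l\varpi}\to M$, $y\otimes v\mapsto y\,c_{f,v}$, is $\U_P$-linear. It sends $\zeta$ to a singular vector whose image under $\theta$ is $\xi\,c_{f,v_{l\varpi}}$.
\end{proof}

For $\nu\in W\varpi$ choose $v_\nu\neq0$ in the one-dimensional weight space $\nu$ of $V_\varpi$. Let $f_\nu$ be the functional supported there with $f_\nu(v_\nu)=1$, and put $c_\nu:=c_{f_\nu,v_\varpi}\in R_1$. The weight $m\nu$ occurs in $V_{m\varpi}$ and has multiplicity one in $V_\varpi^{\otimes m}$, so $v_\nu^{\otimes m}\in V_{m\varpi}$. Therefore
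$$
\varphi_\nu:R\to\OO_B\;,\qquad c_{f,v_\varpi^{\otimes m}}\mapsto c_{f,v_\nu^{\otimes m}}\big|_{\U_B}\;,
$$
is a well defined algebra homomorphism, and $\varphi_\nu(c_\nu)=e^\nu$. Let $\jj_\nu:=\bigoplus_m(R_m\cap\ker\varphi_\nu)$. This ideal of $R$ is spanned by the coefficients with $f(\U_Bv_\nu^{\otimes m})=0$.

Recall that the $R$-matrix satisfies $\mathcal{R}\Delta(h)=\Delta^{\op}(h)\mathcal{R}$. It is the product of a diagonal factor and of $1+\sum_jF^{(j)}\otimes E^{(j)}$, with $E^{(j)}\in\U^+$ of nonzero weight. As $v\otimes v_\lambda$ is an eigenvector of $\mathcal{R}$ for any weight vector $v$, for $f,f'$ homogeneous we get
\begin{equation}\label{eq:comm}
c_{f,v_\lambda}\,c_{f',v}=q^\kappa\Big(c_{f',v}\,c_{f,v_\lambda}+\sum\nolimits_jc_{f'F^{(j)},v}\,c_{fE^{(j)},v_\lambda}\Big)\;,
\end{equation}
with $\kappa$ depending only on the weights. This relation, and its analogue with $\mathcal{R}^{-1}$, show that $\jj_\nu\OO=\OO\jj_\nu$. We denote this two-sided ideal by $I_\nu$; it is stable under $\U_P$.

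The functionals $f_\nu E^{(j)}$ vanish on $\U_Bv_\nu$. By \eqref{eq:comm}, $c_\nu$ then commutes with homogeneous elements up to powers of $q$, both in $\OO/I_\nu$ and in $R/\jj_\nu$. So we can invert it, and define
$$
\OO_{(\nu)}:=(\OO/I_\nu)[c_\nu^{-1}]\;,\qquad
C_\nu:=\text{degree zero part of }(R/\jj_\nu)[c_\nu^{-1}]\;.
$$
The coaction of $\OO_P$ multiplies $c_\nu$ by a group-like element, so it extends to $\OO_{(\nu)}$. The algebras $C_\nu$ are the quantum Schubert cells of \cite{DP97,Yak10}.

\begin{prop}\label{prop:cell}
Taking invariants is an equivalence from finitely generated $P$-equivariant $\OO_{(\nu)}$-modules to $\mathrm{mod}\,C_\nu$, sending $\OO_{(\nu)}$ to $C_\nu$. The functor $V\mapsto V\otimes C_\nu$, on finite-dimensional vector spaces, induces isomorphisms $K_n(\C)\simeq K_n(\mathrm{mod}\,C_\nu)$.
\end{prop}

\begin{proof}
Let $\theta:M\to M'$ be a surjection of equivariant $\OO_{(\nu)}$-modules, and $\xi\in M'$ invariant. By Lemma~\ref{lemma:lift}, $\xi c_\nu^l=\theta(\zeta)$ with $\zeta$ singular of degree $l$. Then $\zeta c_\nu^{-l}$ is an invariant preimage of $\xi$. So taking invariants is exact and Lemma~\ref{lemma:aff} applies. We have to show that the natural map $C_\nu\to(\OO_{(\nu)})^P$ is bijective.

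Let $z\in\OO_{(\nu)}$ be invariant. For some $m$, the singular vector $zc_\nu^m$ is in the image of $\OO$. By Lemma~\ref{lemma:lift}, $zc_\nu^{m+l}$ is in the image of $R_{m+l}$ for large $l$. This proves surjectivity.

Let $a\in R_m$ vanish in $\OO_{(\nu)}$. For some $l$, the singular vector $ac_\nu^l$ lies in $I_\nu$, the image of the multiplication map $\jj_\nu\otimes\OO\to\OO$. The $P$-module $\jj_\nu$ is a sum of modules $\C_{j\varpi}$, so the singular vectors of $\jj_\nu\otimes\OO$ lie in $\jj_\nu\otimes R$. By Lemma~\ref{lemma:lift}, $ac_\nu^{l'}\in\jj_\nu R=\jj_\nu$ for large $l'$. This proves injectivity.

By the equivalence, right ideals of $C_\nu$ correspond to equivariant right ideals of the Noetherian algebra $\OO_{(\nu)}$, so $C_\nu$ is right Noetherian. The map $\varphi_\nu$ identifies $C_\nu$ with
$$
\bigcup\nolimits_m\varphi_\nu(R_m)\,e^{-m\nu}\subset\OO_B\;.
$$
This is a left coideal, since each $\varphi_\nu(R_m)$ is one, and it is spanned by elements of bidegree $(\,\cdot\,,0)$. By Lemma~\ref{lemma:coid}, $C_\nu$ is connected graded and of finite global dimension. For a right Noetherian algebra with these properties, the last claim is \cite[\S6, Thm.~7]{Qui73}.
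\end{proof}

That the cells exhaust the space follows from Joseph's partition of the prime spectrum (\cite[Sect.~9.3]{Jos95}, \cite[Thm.~4.4]{HLT97}). It states that for each prime ideal $\mathfrak{p}\subset\OO$ there is $w\in W$ with the following property, for all dominant $\lambda$: the coefficient $c_{f,v_\lambda}$ is in $\mathfrak{p}$ if $f$ vanishes on $\U_Bv_{w\lambda}$, and it is not in $\mathfrak{p}$ if $f\neq0$ is supported on the weight $w\lambda$. Here $v_{w\lambda}\in V_\lambda$ is a nonzero vector of weight $w\lambda$. For $\nu=w\varpi$ this gives
\begin{equation}\label{eq:prime}
I_\nu\subset\mathfrak{p}\qquad\text{and}\qquad c_\nu\notin\mathfrak{p}\;.
\end{equation}

\begin{prop}\label{prop:cells}
The functors $V\mapsto V\otimes\OO/I_\nu$ induce, for all $n\geq0$, an isomorphism
$$
\bigoplus\nolimits_{\nu\in W\varpi}K_n(\C)\simeq K_n(\CC_P)\;.
$$
\end{prop}

\begin{proof}
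List $W\varpi$ as $\nu_1,\ldots,\nu_N$, in such a way that $\nu_i\geq\nu_j$ in the dominance order implies $i\leq j$. Write $I_j,c_j$ for $I_{\nu_j},c_{\nu_j}$. All weights of $\U_Bv_{\nu_j}$ are $\geq\nu_j$, so
\begin{equation}\label{eq:tri}
c_i\in I_j\qquad\text{for all }i>j\;.
\end{equation}
Let $\CC_j\subset\CC_P$ be the Serre subcategory of objects killed by a finite product of ideals taken from $I_1,\ldots,I_j$. We have $\CC_0=0$. Also $\CC_N=\CC_P$, because $\nu_N$ is the lowest weight and hence $I_N=0$.

We claim that an object $M$ killed by $I_j$ lies in $\CC_{j-1}$ if and only if it is killed by a power of $c_j$. The `only if' part follows from \eqref{eq:tri}. For the converse, $M$ is killed by a power of the two-sided ideal $I:=I_j+c_j\OO$. A prime $\mathfrak{p}\supset I$ contains $c_j$, and by \eqref{eq:tri} it contains all $c_i$ with $i>j$. By \eqref{eq:prime} it then contains some $I_i$ with $i<j$. In a Noetherian ring every proper ideal contains a product of primes containing it. So either $I=\OO$ and $M=0$, or $I$ contains a product of ideals $I_i$ with $i<j$. The claim follows.

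Let $\CC_j'\subset\CC_j$ consist of the objects killed by $I_j$. By the claim, inverting $c_j$ identifies $\CC_j'/(\CC_j'\cap\CC_{j-1})$ with the category of finitely generated equivariant $\OO_{(\nu_j)}$-modules. As $\CC_j'$ is closed under subquotients and finite sums, this is a full subcategory of $\CC_j/\CC_{j-1}$ with the same closure properties. The ideals $I_i$ are $\U_P$-stable, so each object of $\CC_j$ has a finite filtration with subquotients in $\CC_j'$ or in $\CC_{j-1}$. By d\'evissage and Prop.~\ref{prop:cell}, the functor $V\mapsto V\otimes\OO/I_j$ induces $K_n(\C)\simeq K_n(\CC_j/\CC_{j-1})$.

This functor factors through $\CC_j$. The localization sequence therefore breaks into split exact sequences
$$
0\to K_n(\CC_{j-1})\to K_n(\CC_j)\to K_n(\C)\to0\;,
$$
and induction on $j$ completes the proof.
\end{proof}

\subsection{The classification of vector bundles}~\\
It remains to combine the count of cells with the index formula.

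\begin{thm}\label{thm:main}
For every quantum flag manifold, the three maps
$$
R(L)\otimes_{R(G)}\Z\to K_0(\A)\to K_0\big(C(G_q/L_q)\big)\to\Z^{W^L}
$$
in \eqref{eq:chain} are isomorphisms. Moreover, the product $K_0(\A)\otimes K_n(\C)\to K_n(\A)$ in algebraic K-theory is an isomorphism for all $n\geq0$.
\end{thm}

\begin{proof}
Let $M_\nu:=(\OO/I_\nu)^L\in\mathrm{mod}\,\A$. By Cor.~\ref{cor:reg}, Prop.~\ref{prop:homotopy} and Prop.~\ref{prop:cells}, the functors $V\mapsto V\otimes M_\nu$ induce an isomorphism $\bigoplus_\nu K_n(\C)\to K_n(\A)$. For $n=0$ this says that the classes $[M_\nu]$ are a basis of $K_0(\A)$. For general $n$ the map is multiplication by these classes, and we get the second claim.

All four groups in \eqref{eq:chain} are now known to be free of rank $|W^L|$. The composition of the three maps is the isomorphism \eqref{eq:class}, so each of them has determinant $\pm1$.
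\end{proof}

\begin{cor}
Let $M$ and $M'$ be finitely generated projective $\A$-modules.
\begin{itemize}
\item[i)] They are stably isomorphic if and only if $\ch_w([M])=\ch_w([M'])$ for all $w\in W^L$, with $\ch_w$ the traces in \eqref{eq:trace}. In particular, the Hattori--Stallings trace $K_0(\A)\to\A/[\A,\A]$ is injective.
\item[ii)] There are $k\in\N$ and a finite-dimensional $L$-module $Y$ such that $M\oplus\A^k\simeq\MM(Y)$.
\end{itemize}
\end{cor}

\begin{proof}
Point i) is the injectivity of $K_0(\A)\to\Z^{W^L}$. For ii), write $[M]=[\MM(Y_1)]-[\MM(Y_2)]$, and choose $Y_3$ such that $Y_2\oplus Y_3$ is a representation of $\U$. Then $\MM(Y_2\oplus Y_3)$ is free, and its sum with $M$ is stably isomorphic to $\MM(Y_1\oplus Y_3)$. We conclude by adding copies of $\A=\MM(\C)$.
\end{proof}

Our last result concerns the group itself. For $G=\mathrm{SU}(n)$ it can also be deduced from Quillen's theorems applied to quantum matrices.

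\begin{cor}\label{cor:group}
One has $K_0(\OO)=\Z$, generated by the class of $\OO$. That is, every finitely generated projective module over the coordinate algebra of $G_q$ is stably free.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lemma:quillen} with $Q=T$ and $Z=\C[t_0,\ldots,t_r]$, where all variables have degree $1$, $t_0$ has weight $0$ and $t_i$ has weight $\omega_i$. Then $\DD(Z)$ is the category of finitely generated $(\Z\times\Lambda)$-graded modules over $\OO[t_0,\ldots,t_r]$. The degrees of the variables are a basis of $\Z\times\Lambda$. So, once the variables are inverted, setting them equal to $1$ is an equivalence with $\mathrm{mod}\,\OO$.

We get an exact and essentially surjective functor $\DD(Z)\to\mathrm{mod}\,\OO$, sending $Z\otimes X[m]$ to $X$. Hence the forgetful map $K_0(\CC_T)\to K_0(\mathrm{mod}\,\OO)=K_0(\OO)$ is onto. By Theorem~\ref{thm:main} for $L=T$, its domain is generated by the objects $\C_\lambda\otimes\OO$, and these are free of rank one over $\OO$. The counit shows that $[\OO]$ has infinite order.
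\end{proof}

\section{Concluding remarks}

The agreement of algebraic and topological $K_0$ is special to flag manifolds. For the group, $K_0(C(G_q))$ has rank $2^{r-1}$ by the KK-equivalence of \cite{NT12}, while by Cor.~\ref{cor:group} only the multiples of the unit come from idempotents with polynomial entries.

Our classification is a stable one, and we have not studied cancellation for modules of small rank. We have also left aside the higher K-groups of $\OO$ and the summability of the K-homology of $G_q$. For the latter, the representation $\pi$ of Sect.~\ref{se:chern} is defined on all of $\OO$, but the estimate in Prop.~\ref{prop:sum} is not uniform in $\lambda$.

\appendix

\section{Proof of Lemma~\ref{lemma:quillen}}\label{app:A}

The argument is that of \cite[\S6, Thm.~6]{Qui73}, with $\CC_Q$ in place of the modules over the degree zero part.

The algebra $Z^{\op}$ is a quotient of $Z^{\op}\otimes\OO$, so it is Noetherian and each $Z_m$ is finite-dimensional. Hence an object $M\in\DD(Z)$ is bounded below and its components $M_m$ are in $\CC_Q$. For $k$ large, multiplication gives an epimorphism
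$$
\bigoplus\nolimits_{|m|\leq k}Z\otimes M_m[m]\to M
$$
in $\DD(Z)$. Let $\DD'$ be the full subcategory of objects which are projective over $Z$. Being graded and bounded below, these have a homogeneous basis. The category $\DD'$ is closed under extensions and kernels of epimorphisms. By iterating the above epimorphism, and since $Z$ has finite global dimension, every object has a finite resolution by objects of $\DD'$. The resolution theorem gives $K_n(\DD')\simeq K_n(\DD(Z))$.

On $\DD'$ the functors
$$
\Phi_m:\DD'\to\CC_Q\;,\qquad\Phi_m(M):=(M/Z_{>0}M)_m\;,
$$
are exact. Let $\DD'_k$ consist of the objects with $\Phi_m(M)=0$ for $|m|>k$. We have exact functors
$$
\prod\nolimits_{|m|\leq k}\CC_Q\to\DD'_k\to\prod\nolimits_{|m|\leq k}\CC_Q\;,
$$
the first sending $(X_m)$ to $\bigoplus_mZ\otimes X_m[m]$, the second given by the $\Phi_m$'s. Their composition in this order is isomorphic to the identity.

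For the other order, filter $M\in\DD'_k$ by the subobjects $ZM_{\leq m}$. Using a homogeneous basis one sees that multiplication gives natural isomorphisms
$$
Z\otimes\Phi_m(M)[m]\simeq ZM_{\leq m}/ZM_{\leq m-1}\;,
$$
and these are $\OO$-linear and equivariant by \eqref{eq:bim}. By the additivity theorem for filtrations of functors, the second composition also induces the identity on K-groups. Thus $K_n(\DD'_k)\simeq\bigoplus_{|m|\leq k}K_n(\CC_Q)\,s^m$. Since $\DD'$ is the increasing union of the $\DD'_k$, and K-groups commute with such unions, the lemma follows. \qed

\end{document}
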